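\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\g}{\mathrm{g}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rJ}{\mathrm{J}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Obs}{\mathbf{Obs}}
\newcommand{\DY}{\Delta_{Y}}

\title{An Elementary Classification of the Second Order\\
Symmetries of the Conformal Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

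\begin{document}
\maketitle

\begin{abstract}
Michel, Radoux and \v{S}ilhan classified the second order conformal symmetries of the
Yamabe Laplacian on pseudo-Riemannian manifolds of dimension at least~$3$. We give a
short proof of their theorem, in every dimension and signature. It rests on two
identities for a conformal Killing $2$-tensor, obtained from integration by parts and
the Ricci and Bianchi identities. Neither the theory of invariant quantization nor a
classification of invariant operators is needed. The commuting symmetries follow, and
two examples are worked out by hand.
\end{abstract}

\section{Introduction}

Let $(M,\g)$ be a connected pseudo-Riemannian manifold of dimension $n\geq3$, and let
$\DY=\nabla^a\nabla_a-\frac{n-2}{4(n-1)}\Sc$ be its Yamabe Laplacian. A differential
operator $D$ is a \emph{conformal symmetry} of $\DY$ if
\begin{gather*}
\DY D=D'\DY
\end{gather*}
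for some differential operator $D'$. Michel, Radoux and \v{S}ilhan
\cite[Theorem~4.8]{MRS14} found all such $D$ of order two. A symmetric $2$-tensor $K$ is
the principal symbol of one of them exactly when $K$ is conformal Killing and the one-form
\begin{gather}\label{Obs}
\Obs(K)_c=\frac{2(n-2)}{3(n+1)}
\big(3\rA_{stc}K^{st}-\rC^r{}_{stc}\nabla_rK^{st}\big)
\end{gather}
is exact. Here $\rC$ is the Weyl tensor and $\rA$ the Cotton--York tensor; the overall sign
is discussed in Remark~\ref{Rem:sign}. If $\Obs(K)=-2df$, a symmetry is given by $\Q(K)+f$,
where $\Q$ is the explicit quantization of Duval--Ovsienko~\cite{DOv01} and
Eastwood~\cite{Eas05}. Our aim is to prove this theorem by elementary means.

The proof in \cite{MRS14} has three ingredients. The first is the existence of a natural and
conformally invariant quantization, needed up to order three and adapted to adjoints and to
factorization by $\DY$. The second is a classification of natural conformally invariant
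operators between spaces of symbols, which draws on invariant theory and on the
classification of such operators in the flat case. The third is an example, which fixes the
remaining constant. To our knowledge, no other proof covers all dimensions and signatures.

Direct calculations have given parts of the result. Carter~\cite{Car77} computed the
commutator of the Laplacian with $\nabla_aK^{ab}\nabla_b$ and found the obstruction for
Killing tensors, see also~\cite{BCR02,DVa05}. Kamran and McLenaghan~\cite{KMc85} studied the
conformal wave equation on four-dimensional space-times. In that setting, Andersson,
B\"ackdahl and Blue~\cite{ABB14} recovered the theorem with spinors and computer algebra.
In any dimension, Bachrachas \cite[Proposition~4.2]{Bac15} derived from Carter's formula a
system of five conditions for a conformal symmetry, without reducing it to~\eqref{Obs}.

We follow Carter's direct approach, and organize it so that only two short computations
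remain. Write the conformal Killing equation as $\nabla_{(a}K_{bc)}=\g_{(ab}V_{c)}$ and set
$D_K=\nabla_aK^{ab}\nabla_b-V^a\nabla_a$. First, we evaluate $\DY D_K-D_K^*\DY$ as a
skew-symmetric bilinear form on test functions. This avoids commuting fourth derivatives and
shows that the operator has order one. Its symbol is a multiple of an explicit
one-form~$\Theta$. Second, the double divergence of the conformal Killing equation says that
this multiple of $\Theta$ equals $\Obs(K)$ up to an explicit gradient. The potential of
that gradient is the zeroth order term of $\Q(K)$, so all the constants come out of the
proof.

Both steps have forerunners. For $V=0$ the first one is Carter's formula, and formal adjoints
are also used in~\cite{MRS14} to exclude terms of the wrong parity. The bilinear tensor $Z$
that we use occurs in the spin~$3$ current of a conformal scalar field. In dimension four,
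Beccaria and Tseytlin \cite[Section~2.2]{BTs17} give the divergence of this current, and an
operator of the form~\eqref{Obs} appears in their formulas. The second identity is stated
modulo lower order terms, and without its coefficients, by Branson and
Villanueva~\cite{BVi07}. Its lower order terms are what we need here.

The paper is arranged as follows. Section~\ref{Sec2} fixes the notation and defines $\Q$.
Section~\ref{Sec3} proves the two identities. Section~\ref{Sec4} deduces the classification
of the conformal symmetries and of the commuting symmetries. Section~\ref{Sec5} treats two
examples.

\section{Curvature, differential operators and conformal Killing tensors}\label{Sec2}

We use abstract indices. They are raised and lowered with $\g$, and we identify vector fields
with one-forms.

\subsection{Curvature}

Our conventions are those of \cite{MRS14}. Thus $[\nabla_a,\nabla_b]v_c=\rR_{abcd}v^d$ and
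$\Ric_{bd}=\rR_{ab}{}^a{}_d$. The Schouten tensor $\rP$, its trace
$\rJ=\frac{1}{2(n-1)}\Sc$, and the Weyl and Cotton--York tensors are given by
\begin{gather}
\Ric_{ab}=(n-2)\rP_{ab}+\rJ\g_{ab},\qquad
\rA_{abc}=\nabla_b\rP_{ca}-\nabla_c\rP_{ba},\nonumber\\
\rR_{abcd}=\rC_{abcd}+\g_{ac}\rP_{bd}-\g_{bc}\rP_{ad}+\g_{bd}\rP_{ac}-\g_{ad}\rP_{bc}.
\label{Weyl}
\end{gather}
The contracted Bianchi identities read
\begin{gather}\label{Bianchi}
\nabla^a\rR_{abcd}=\nabla_c\Ric_{bd}-\nabla_d\Ric_{bc},\qquad
\nabla^a\rP_{ab}=\nabla_b\rJ.
\end{gather}
For a symmetric tensor $K$, put $N_{ac}=\rP_{ab}K^b{}_c$. The Ricci identity gives
\begin{gather}\label{Y}
Y_{ac}:=\nabla^b\nabla_aK_{bc}
=\nabla_a\nabla^bK_{bc}+(n-2)N_{ac}+\rJ K_{ac}-\rR_{abcd}K^{bd},
\end{gather}
where the last two terms are symmetric in $a$ and $c$.

\subsection{The conformal Laplacian}

We trivialize all density bundles by the volume density of $\g$, so that every operator acts
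on functions. The formal adjoint for this density is denoted by $^*$. With
$\Delta=\nabla^a\nabla_a$, we have $\DY=\Delta-\frac{n-2}{2}\rJ=\DY^*$. The Lie derivative of
$\lambda$-densities along $X$ becomes
\begin{gather*}
L^\lambda_X=X^a\nabla_a+\lambda(\nabla_aX^a).
\end{gather*}
For instance, $[\DY,f]=2L^{1/2}_{df}$ for any function $f$.

Set $\lambda_0=\frac{n-2}{2n}$ and $\mu_0=\frac{n+2}{2n}$. If $X$ is a conformal Killing vector
field, we have the classical relation
\begin{gather}\label{first}
\DY L_X^{\lambda_0}=L_X^{\mu_0}\DY.
\end{gather}
Indeed, the local flow of $X$ satisfies $\phi_t^*\g=e^{2\Upsilon_t}\g$ with
$\dot\Upsilon_0=\frac1n\nabla_aX^a$. The conformal covariance of $\DY$ reads
$\DY\big(e^{\frac{n-2}{2}\Upsilon_t}\phi_t^*u\big)=e^{\frac{n+2}{2}\Upsilon_t}\phi_t^*(\DY u)$,
and \eqref{first} is its derivative at $t=0$.

Let $(\DY)$ be the left ideal of operators $B\DY$. Since principal symbols multiply, the
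principal symbol of a nonzero element of $(\DY)$ is divisible by $H=\g^{ab}p_ap_b$. In
particular, \emph{an element of $(\DY)$ of order at most one is zero}. We denote by
$\mathcal{A}^k$ the space of conformal symmetries of order at most $k$, that is, of operators
$D$ of order at most $k$ with $\DY D\in(\DY)$.

\subsection{Conformal Killing tensors and their quantization}

\begin{Definition}
A symmetric $2$-tensor $K$ is \emph{conformal Killing} if, for some one-form $V$,
\begin{gather}\label{CK}
\nabla_aK_{bc}+\nabla_bK_{ca}+\nabla_cK_{ab}=\g_{bc}V_a+\g_{ca}V_b+\g_{ab}V_c.
\end{gather}
It is \emph{Killing} if $V=0$. We write $\mathcal{K}^2$ for the space of conformal Killing
$2$-tensors, and $\mathcal{K}^1$ for that of conformal Killing vector fields.
\end{Definition}

Taking the trace of \eqref{CK} determines $V$:
\begin{gather}\label{V}
2\nabla^bK_{bc}+\nabla_c\Tr K=(n+2)V_c.
\end{gather}
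A pure trace tensor $\varphi\g$ is conformal Killing, with $V=d\varphi$. Hence the trace-free
part of a conformal Killing tensor is again conformal Killing. Moreover $\Obs(\varphi\g)=0$,
because $\rC$ and, by~\eqref{Bianchi}, $\rA$ are trace-free.

\begin{Definition}
The linear map $\Q$ on symmetric $2$-tensors is defined by $\Q(\varphi\g)=\varphi\DY$ and, for
trace-free $K$, by
\begin{gather*}
\Q(K)=K^{ab}\nabla_a\nabla_b+\frac{n}{n+2}(\nabla_aK^{ab})\nabla_b
+\frac{n(n-2)}{4(n+1)(n+2)}(\nabla_a\nabla_bK^{ab})-\frac{n+2}{4(n+1)}\Ric_{ab}K^{ab}.
\end{gather*}
\end{Definition}

This is the map called $\Q_{\lambda_0,\lambda_0}$ in \cite{MRS14}. We use nothing about it
beyond these formulas. For $K\in\mathcal{K}^2$, it differs by a function $q_K$ from the
operator
\begin{gather*}
D_K=\nabla_aK^{ab}\nabla_b-V^a\nabla_a.
\end{gather*}
Indeed $D_{\varphi\g}=\varphi\Delta$, while for trace-free $K$ we get from \eqref{V} that
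\begin{gather}\label{q}
\Q(K)=D_K+q_K,\qquad
q_K=\frac{n-2}{4(n+1)}\Big(\frac n2\nabla_aV^a-(n+2)\rP_{ab}K^{ab}\Big).
\end{gather}

\section{On two identities for conformal Killing tensors}\label{Sec3}

In this section $K\in\mathcal{K}^2$. Both identities involve the two-form $\omega$ and the
one-form $\Theta$ given by
\begin{gather}\label{Theta}
\omega_{ac}=\nabla_aV_c-\nabla_cV_a-4(N_{ac}-N_{ca}),\qquad
\Theta_c=\nabla^a\omega_{ac}+6K_c{}^a\nabla_a\rJ+6\rJ V_c.
\end{gather}

\subsection{A commutation formula}

\begin{Proposition}\label{Prop:comm}
For every $K\in\mathcal{K}^2$, we have
$\DY D_K-D_K^*\DY=\frac{n-2}{6}L^{1/2}_{\Theta}$.
\end{Proposition}

\begin{proof}
Let $u$, $v$ be compactly supported functions. Write $u_a=\nabla_au$ and
$u_{ab}=\nabla_a\nabla_bu$, likewise for $v$, and set
\begin{gather*}
h_{ab}=u_av_b-u_bv_a,\qquad Z_{abc}=u_{ab}v_c-v_{ab}u_c.
\end{gather*}
Then $Z_{abc}=Z_{bac}$ and $Z_{abc}-Z_{acb}=\nabla_ah_{bc}$. So the totally symmetric tensor
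$Z_{abc}+Z_{bca}+Z_{cab}$ equals $3Z_{abc}-\nabla_ah_{bc}-\nabla_bh_{ac}$. By~\eqref{CK}, its
contraction with $\nabla^aK^{bc}-\g^{ab}V^c$ vanishes, which means that
\begin{gather}\label{Z1}
V^cZ^a{}_{ac}-(\nabla^aK^{bc})Z_{abc}
=\tfrac23V^c\nabla^ah_{ac}-\tfrac13(\nabla^aK^{bc})\nabla_bh_{ac}.
\end{gather}
Next, from $\nabla^au_{ab}=\nabla_b\Delta u+\Ric_b{}^au_a$ and the symmetry of $K$ we get
\begin{gather}\label{Z2}
K^{bc}\nabla^aZ_{abc}
=K^{bc}\big(v_c\nabla_b\Delta u-u_c\nabla_b\Delta v\big)+\Ric^a{}_bK^{bc}h_{ac}.
\end{gather}
We now integrate by parts three times, using \eqref{Z2} at the second step and \eqref{Z1} at
the third:
\begin{align*}
\int\big(\Delta v\,D_Ku-\Delta u\,D_Kv\big)
&=\int\Big(K^{bc}\big(v_c\nabla_b\Delta u-u_c\nabla_b\Delta v\big)+V^cZ^a{}_{ac}\Big)\\
&=\int\Big(V^cZ^a{}_{ac}-(\nabla^aK^{bc})Z_{abc}-\Ric^a{}_bK^{bc}h_{ac}\Big)\\
&=\int\Big(\tfrac13Y^{ac}-\tfrac23\nabla^aV^c-\Ric^a{}_bK^{bc}\Big)h_{ac}.
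\end{align*}
Only the skew part of the last bracket contributes. By \eqref{Y} and \eqref{V}, the skew part
of $Y_{ac}$ is that of $\frac{n+2}{2}\nabla_aV_c+(n-2)N_{ac}$. The skew part of
$\Ric_{ab}K^b{}_c$ is that of $(n-2)N_{ac}$. Therefore
\begin{gather*}
\int v\,(\Delta D_K-D_K^*\Delta)u
=\frac{n-2}{6}\int\omega^{ac}u_av_c
=\frac{n-2}{6}\int v\,(\nabla_a\omega^{ac})u_c.
\end{gather*}
As $\nabla_c\nabla_a\omega^{ac}=0$ for any two-form, this accounts for the first term of
$\Theta$.

The other two terms come from the potential $-\frac{n-2}{2}\rJ$. Indeed,
$D_K^*u=\nabla_a(K^{ab}u_b+V^au)$, and the Leibniz rule gives
$\rJ D_Ku-D_K^*(\rJ u)=-2L^{1/2}_Wu$ with $W^c=K^{ca}\nabla_a\rJ+\rJ V^c$.
\end{proof}

\subsection{The double divergence of the conformal Killing equation}

\begin{Proposition}\label{Prop:div}
If $K\in\mathcal{K}^2$ is trace-free, then $\frac{n-2}{6}\Theta=\Obs(K)-2dq_K$.
\end{Proposition}

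\begin{proof}
We apply $\nabla^a\nabla^b$ to \eqref{CK}. The first and third terms on the left give
$\nabla^aY_{ac}$ and $\nabla^aY_{ca}$. In the second term we exchange $\nabla^a$ and
$\nabla^b$. The two Ricci terms of the commutator cancel, and we are left with
$\nabla^aY_{ac}+\rho_c$, where $\rho_c=\rR^r{}_{stc}\nabla_rK^{st}$. Thus
\begin{gather*}
\nabla^a(2Y_{ac}+Y_{ca})+\rho_c=\nabla^a\nabla_cV_a+\nabla_c\nabla^aV_a+\Delta V_c.
\end{gather*}
Insert \eqref{Y}, with $\nabla^bK_{bc}=\frac{n+2}{2}V_c$, and use
$\nabla^a\nabla_cV_a=\nabla_c\nabla^aV_a+\Ric_{ca}V^a$. This yields
\begin{gather}\label{master}
(n+1)\nabla^a(\nabla_aV_c-\nabla_cV_a)+\tfrac{3n}{2}\nabla_c\nabla^aV_a+E_c=0,
\end{gather}
with the curvature term
\begin{gather*}
E_c=\tfrac{3n+2}{2}\Ric_{ca}V^a+(n-2)\nabla^a(2N_{ac}+N_{ca})+3\nabla^a(\rJ K_{ac})
-3\nabla^a(\rR_{abcd}K^{bd})+\rho_c.
\end{gather*}

To expand $E$, we set $m=\rP_{ab}K^{ab}$ and
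\begin{gather*}
w_c=\rC^r{}_{stc}\nabla_rK^{st},\qquad y_c=\rA_{stc}K^{st},\\
\alpha_c=K_c{}^a\nabla_a\rJ,\qquad \beta_c=\rP^{ab}\nabla_aK_{bc},\qquad
\gamma_c=\rP_c{}^a\nabla^bK_{ab}-\rP^{ab}\nabla_cK_{ab}.
\end{gather*}
The Leibniz rule, \eqref{Bianchi} and the definition of $\rA$ give
\begin{gather}\label{N}
\nabla^aN_{ac}=\alpha_c+\beta_c,\qquad
\nabla^aN_{ca}=y_c+\gamma_c+\nabla_cm,\qquad
\nabla^a(\rJ K_{ac})=\alpha_c+\tfrac{n+2}{2}\rJ V_c.
\end{gather}
Since $\Tr K=0$, equations \eqref{Weyl} and \eqref{Bianchi} give respectively
\begin{gather*}
\rho_c=w_c+\beta_c+\gamma_c,\qquad
-\nabla^a(\rR_{abcd}K^{bd})=\rho_c+(n-2)y_c+\alpha_c.
\end{gather*}
Finally, the contraction of \eqref{CK} with $\rP^{ab}$ is
$2\beta_c+\rP^{ab}\nabla_cK_{ab}=2\rP_{ca}V^a+\rJ V_c$. Hence
$\gamma_c=2\beta_c+\frac{n-2}{2}\rP_{ca}V^a-\rJ V_c$, that is,
\begin{gather*}
\Ric_{ca}V^a=-4\beta_c+2\gamma_c+3\rJ V_c.
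\end{gather*}
Adding up the terms of $E$ in the order in which they are written, we find
\begin{align*}
E={}&(3n+2)\big({-2\beta}+\gamma+\tfrac32\rJ V\big)+(n-2)(2\alpha+2\beta+\gamma+y+dm)\\
&+3\big(\alpha+\tfrac{n+2}{2}\rJ V\big)+4(w+\beta+\gamma)+3(n-2)y+3\alpha\\
={}&(n+1)(2\alpha-4\beta+4\gamma+6\rJ V)+4w+(n-2)(4y+dm).
\end{align*}

The same combination occurs in $\Theta$: by \eqref{Theta} and \eqref{N},
\begin{gather*}
\Theta_c-4y_c-4\nabla_cm
=\nabla^a(\nabla_aV_c-\nabla_cV_a)+2\alpha_c-4\beta_c+4\gamma_c+6\rJ V_c.
\end{gather*}
So \eqref{master} becomes
\begin{gather*}
(n+1)\Theta=4(3y-w)-3\,d\Big(\frac n2\nabla^aV_a-(n+2)m\Big).
\end{gather*}
It remains to multiply by $\frac{n-2}{6(n+1)}$ and to compare with \eqref{Obs} and \eqref{q}.
\end{proof}

\section{Classification of the symmetries of order two}\label{Sec4}

\subsection{Conformal symmetries}

The two propositions combine into a single formula.

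\begin{Theorem}\label{Thm:key}
For every $K\in\mathcal{K}^2$ and every function $f$,
\begin{gather}\label{key}
\DY\big(\Q(K)+f\big)-\big(\Q(K)^*+f\big)\DY=L^{1/2}_{\Obs(K)+2df}.
\end{gather}
\end{Theorem}

\begin{proof}
Both sides are linear in $(K,f)$, and the case $K=0$ is the identity $[\DY,f]=2L^{1/2}_{df}$.
So let $f=0$. If $K=\varphi\g$, the left-hand side is $\DY\varphi\DY-\DY\varphi\DY=0$, and
$\Obs(K)=0$. If $K$ is trace-free, then by \eqref{q} and Proposition~\ref{Prop:comm} the
left-hand side is $L^{1/2}_W$ with $W=\frac{n-2}{6}\Theta+2dq_K$. By
Proposition~\ref{Prop:div}, $W=\Obs(K)$.
\end{proof}

We can now prove the main theorem of \cite{MRS14}.

\begin{Theorem}[Michel--Radoux--\v{S}ilhan]\label{Thm:main}
The conformal symmetries of $\DY$ of order at most two are exactly the operators
\begin{gather}\label{D}
D=\Q(K)+L_X^{\lambda_0}+f
\end{gather}
with $K\in\mathcal{K}^2$, $X\in\mathcal{K}^1$ and $\Obs(K)=-2df$. In particular:
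\begin{enumerate}
\item[$(i)$] $\mathcal{A}^1=\{L_X^{\lambda_0}+c\mid X\in\mathcal{K}^1,\ c\in\mathbb{R}\}$;
\item[$(ii)$] the principal symbol identifies $\mathcal{A}^2/\mathcal{A}^1$ with
$\{K\in\mathcal{K}^2\mid\Obs(K)\text{ is exact}\}$, and the class corresponding to $K$ is that
of $\Q(K)+f$, where $\Obs(K)=-2df$.
\end{enumerate}
\end{Theorem}

\begin{proof}
If $K$, $X$ and $f$ are as stated, then \eqref{first} and \eqref{key} give
\begin{gather}\label{D'}
\DY D=\big(\Q(K)^*+L_X^{\mu_0}+f\big)\DY.
\end{gather}

Conversely, let $D\in\mathcal{A}^2$. Like any operator of order at most two, it has the form
\eqref{D} for a unique symmetric tensor $K$, vector field $X$ and function $f$. The operator
$[\DY,D]$ belongs to $(\DY)$ and has order at most three. Its symbol of degree three,
$2(\nabla^aK^{bc})p_ap_bp_c$, is therefore divisible by $H$. This means that
$K\in\mathcal{K}^2$. Put $W=\Obs(K)+2df$. By \eqref{key},
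\begin{gather*}
[\DY,L_X^{\lambda_0}]+L^{1/2}_W\in(\DY).
\end{gather*}
This operator has order at most two, and its symbol of degree two is $2(\nabla^aX^b)p_ap_b$.
Divisibility by $H$ now means that $X\in\mathcal{K}^1$. Then \eqref{first} leaves
$L^{1/2}_W\in(\DY)$. Since this operator has order at most one, it is zero, and $W=0$.

Item $(i)$ is the case $K=0$, where $df=0$. Item $(ii)$ follows because the principal symbol
map $D\mapsto K$ on $\mathcal{A}^2$ has kernel $\mathcal{A}^1$.
\end{proof}

Taking $X=0$ and $f=0$, we recover \cite[Corollary~4.7]{MRS14}.

\begin{Corollary}
For $K\in\mathcal{K}^2$, the operator $\Q(K)$ is a conformal symmetry of $\DY$ if and only if
$\Obs(K)=0$.
\end{Corollary}

\begin{Remark}\label{Rem:sign}
With the conventions of \cite[Sections~2.2 and~3.1]{MRS14}, which are ours, the formula printed
there for $\Obs$ is the opposite of \eqref{Obs}. This has no effect on the exactness condition.
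The relation $\Obs(K)=-2df$, however, requires the sign of \eqref{Obs}, as
Section~\ref{Sec:sign} confirms. The discrepancy arises in the proof of
\cite[Lemma~4.6]{MRS14}, where the indices of $\rA$ are taken in another order.
\end{Remark}

\begin{Remark}
The conformal invariance of the one-form $\Obs(K)$ was not used. It is checked directly, as
in \cite{MRS14}. If $\g$ is replaced by $e^{2\Upsilon}\g$ and $K^{ab}$ is kept fixed, the
standard transformation laws add $z_c=(\nabla_r\Upsilon)\rC^r{}_{stc}K^{st}$ to
$\rA_{stc}K^{st}$, and $3z_c$ to $\rC^r{}_{stc}\nabla_rK^{st}$.
\end{Remark}

\subsection{Commuting symmetries}

The classification \cite[Theorem~4.11]{MRS14} follows as well.

\begin{Theorem}
The operators of order at most two that commute with $\DY$ are exactly the operators
\eqref{D} in which $K$ is a Killing tensor, $X$ is a Killing vector field and $\Obs(K)=-2df$.
\end{Theorem}

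\begin{proof}
If $[\DY,D]=0$, then $D$ is as in Theorem~\ref{Thm:main}. Moreover, the symbol
$2(\nabla^aK^{bc})p_ap_bp_c$ vanishes, so $K$ is Killing.

Now let $D$ be any operator as in Theorem~\ref{Thm:main} with $K$ Killing. Then
$\Q(K)=\nabla_aK^{ab}\nabla_b+q_K$ is formally self-adjoint, and \eqref{D'} reduces to
$[\DY,D]=\frac2n(\nabla_aX^a)\DY$. This vanishes exactly when the conformal Killing field $X$
is divergence-free, that is, Killing.
\end{proof}

\section{Examples on product manifolds}\label{Sec5}

Both examples are taken from \cite{MRS14}, and neither is needed for the proofs above. Here
$M=\Sigma\times\mathbb{R}^{n-2}$ is the product of a Riemannian surface and a Euclidean space.

\subsection{An example fixing the sign}\label{Sec:sign}

Let $z$ be a Cartesian coordinate on $\mathbb{R}^{n-2}$. The tensor
$K=\partial_z\otimes\partial_z$ is parallel, and the definition of $\Q$ gives
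\begin{gather*}
\Q(K)=\partial_z^2+\frac{\Sc}{2(n^2-1)}.
\end{gather*}
As $\partial_z^2$ commutes with $\DY$, we must have $-2df=\frac{1}{n^2-1}d\Sc$. On the other
hand, $\rP_{ab}K^{ab}=-\frac{\rJ}{n-2}$ and $K^{st}\nabla_t\rP_{cs}=0$, so
$\rA_{stc}K^{st}=\frac{1}{n-2}\nabla_c\rJ$. Formula \eqref{Obs} then gives
$\Obs(K)=\frac{1}{n^2-1}d\Sc$, as it should.

\subsection{An example with no symmetry}

Let $K$ be a Killing tensor of $\Sigma$, viewed as a Killing tensor of $M$. Then $V=0$. The
tensor $N$ is symmetric, because $\rP$ restricts to a multiple of the metric on $\Sigma$. So
$\omega=0$, and comparing Proposition~\ref{Prop:comm} with Theorem~\ref{Thm:key} gives
\begin{gather*}
\Obs(K)_c=(n-2)K_c{}^a\nabla_a\rJ+2\nabla_cq_K.
\end{gather*}
Take for $\Sigma$ the half-plane $s:=x_1+x_2>0$ with the Liouville metric $s(dx_1^2+dx_2^2)$,
and $K=s^{-1}(x_2p_1^2-x_1p_2^2)$. Then $\Sc=2s^{-3}$, and the one-form $K_c{}^a\nabla_a\Sc$
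equals $-6s^{-4}(x_2\,dx_1-x_1\,dx_2)$. Hence
\begin{gather*}
d\,\Obs(K)=-\frac{6(n-2)}{n-1}\,s^{-4}\,dx_1\wedge dx_2\neq0,
\end{gather*}
and no conformal symmetry of $\DY$ has principal symbol $K$. For $n=3$ this agrees with the
computer calculation of \cite[Section~5.2]{MRS14}, up to the sign explained in
Remark~\ref{Rem:sign}.

\end{document}
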